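\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pH}{{}^{p}H}

\begin{document}

\title{Scaling Solutions, Cyclic Orders, and Pure Higgs States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centers of a bound state of supersymmetric black holes obey Denef's equations, which are determined by a quiver. For three centers, scale-invariant solutions are governed by the triangle inequalities. We prove the corresponding criterion for any number of centers. Away from finitely many hyperplanes, scaling solutions exist if and only if the centers can be arranged cyclically so that forward arrows outnumber backward arrows along every arc. We also determine which abelian quivers have pure Higgs states at large charges. The two conditions agree for all quivers with a cut, and we show by an example that they differ in general.
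\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This paper answers two existence questions attached to a quiver. The first is Euclidean: when can the centers of a multi-centered black hole collapse to a point while remaining in equilibrium? The second is cohomological: when does the quiver, with a general potential, carry pure Higgs states, which persist for every stability parameter? The answers are known to match for a single oriented cycle \cite{DM,BBB,MPS2}, and the duality between Coulomb and Higgs branches suggests that they match in general \cite{BMP,DP}.

We answer both questions by explicit linear inequalities. The main point on the Euclidean side is that any solution in $\RR^3$ selects a cyclic order of the centers, and this order can then be used to solve the equations on a circle.

We recall the two problems in \S\ref{intro_denef} and \S\ref{intro_higgs}. We state the existence criterion in \S\ref{intro_A}, and the comparison with pure Higgs states in \S\ref{intro_B}.

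\subsection{Denef's equations}\label{intro_denef}
Let $\kappa=(\kappa_{ij})$ be a real skew-symmetric $n\times n$ matrix, with $n\geq 2$. An \emph{edge} $e\colon i\to j$ is a pair with $\kappa_e:=\kappa_{ij}>0$. We write $E$ for the set of edges, and we assume that the resulting graph is connected. If $\kappa$ is integral, replacing each edge $e$ by $\kappa_e$ arrows gives a quiver $Q$.

Given $\zeta\in\RR^n$ with $\sum_i\zeta_i=0$, \emph{Denef's equations} \cite{D1,D2} for points $x_1,\dots,x_n\in\RR^3$ are
\begin{equation}\label{eq_denef}
\sum_{j}\frac{\kappa_{ij}}{r_{ij}}=\zeta_i \qquad (1\leq i\leq n),\qquad r_{ij}=|x_i-x_j|.
\end{equation}
Terms with $\kappa_{ij}=0$ are omitted, so only centers joined by an edge are required to be distinct. A \emph{scaling solution} is a solution for $\zeta=0$. An \emph{attractor solution} is a solution for $\zeta_i=-\sum_j\kappa_{ij}$.

By a \emph{cycle} we always mean a simple oriented cycle. A subset $I\subset E$ is a \emph{weak cut} if every cycle has at most one edge in $I$, and a \emph{cut} if every cycle has exactly one. We put $\kappa(I)=\sum_{e\in I}\kappa_e$. Descombes--Pioline \cite{DP} proved that if a scaling or attractor solution exists, then the graph is strongly connected and
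\begin{equation}\label{eq_DP}
\kappa(I)\leq\kappa(E\setminus I)\quad\text{for every weak cut } I.
\end{equation}
For a single cycle these are the polygon inequalities. In general they are not sufficient: see Example \ref{ex_five}.

\subsection{Pure Higgs states}\label{intro_higgs}
Assume that $\kappa$ is integral. We consider \emph{abelian} representations of $Q$, that is, those of dimension one at each vertex. They form the space $\CC^{Q_1}$, where $Q_1$ is the set of arrows, with an action of $G=(\CC^*)^n$. Let $Z=\CC^{Q_1}/\!\!/G$ be the affine quotient. Let $W\colon Z\to\CC$ be a general linear combination of the monomials given by cycles of arrows.

For generic $\zeta$, the moduli space $X_\zeta$ of $\zeta$-stable representations is smooth and projective over $Z$ \cite{King}. The space of BPS states in the chamber of $\zeta$ is
\[
\cH^\zeta(Q)=\bigoplus_{c\in\CC}H^*\big(X_\zeta,\phi_{W-c}\,\QQ[\dim X_\zeta]\big),
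\]
where $\phi$ is the perverse vanishing cycle functor. If $Q$ is strongly connected, we define the space of \emph{pure Higgs states} by
\[
\cH(Q)=\bigoplus_{c\in\CC}H^*\big(Z,\phi_{W-c}\,\IC_Z\big),
\]
and otherwise we put $\cH(Q)=0$. If $Q$ has a cut, then $W$ is quasi-homogeneous and only $c=0$ contributes.

For strongly connected $Q$, the map $X_\zeta\to Z$ is birational. By the decomposition theorem \cite{BBD}, $\cH(Q)$ is therefore a direct summand of $\cH^\zeta(Q)$ in every chamber. For a single cycle, the Cayley trick identifies it with the part of the middle cohomology of the Higgs branch that does not come from the ambient space. These are the states studied in \cite{BBB,LWY,MPS2}. We do not use the recursive definition of single-centered indices in \cite{MPS2}.

\subsection{The existence criterion}\label{intro_A}
For a sequence $T=(i_1,\dots,i_l)$ of distinct vertices, we put
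\[
\sigma_\kappa(T)=\sum_{p<q}\kappa_{i_pi_q}.
\]
This is the number of forward arrows minus the number of backward arrows inside $T$. We call $T$ \emph{non-trivial} if two of its vertices are joined by an edge. We call $\kappa$ \emph{non-resonant} if $\sigma_\kappa(T)\neq0$ for all non-trivial $T$. For a fixed graph, this excludes finitely many hyperplanes in $\RR_{>0}^E$.

\begin{definition}\label{def_class}
A \emph{cyclic class} is an equivalence class of orderings of all $n$ vertices, for the relation generated by two moves:
\begin{itemize}
\item[(i)] moving the first vertex to the end,
\item[(ii)] exchanging two consecutive vertices which are not joined by an edge.
\end{itemize}
An \emph{arc} of the class is a string of consecutive entries in one of its members. The class is \emph{positive} if $\sigma_\kappa(T)>0$ for every non-trivial arc $T$, and \emph{non-negative} if $\sigma_\kappa(T)\geq0$ for every arc $T$.
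\end{definition}

\begin{mainthm}\label{thmA}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] there is a positive cyclic class,
\item[(ii)] there is an attractor solution,
\item[(iii)] for every $\zeta$ and every $R>0$, the equations \eqref{eq_denef} have a solution with all centers on a circle of radius $R$.
\end{itemize}
If there is a scaling solution, then there is a non-negative cyclic class. Consequently, for non-resonant $\kappa$, a scaling solution exists if and only if there is a positive cyclic class.
\end{mainthm}

For an oriented triangle, the three arcs of length three give the three triangle inequalities. Theorem \ref{thmA} also shows that attractor solutions occur only when scaling solutions do. This confirms, at the level of existence, an expectation of Alexandrov--Pioline \cite{AP}. The only case we leave undecided is the existence of scaling solutions for resonant $\kappa$ with a non-negative class but no positive one.

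\subsection{The scaling-Higgs correspondence}\label{intro_B}
For a weak cut $I$, let $N(I)$ be the set of edges outside $I$ which lie on a cycle meeting $I$. Pure Higgs states are governed by the following strengthening of \eqref{eq_DP}:
\begin{equation}\label{eq_hall}
\kappa(I)<\kappa(N(I))\quad\text{for every non-empty weak cut } I.
\end{equation}
We write $kQ$ for the quiver with matrix $k\kappa$.

\begin{mainthm}\label{thmB}
If \eqref{eq_hall} fails, then $\cH(kQ)=0$ for all $k\geq1$. If \eqref{eq_hall} holds, then there is $c>0$ such that $\dim\cH(kQ)\geq 2^{ck}$ for all large $k$.
\end{mainthm}

Comparing the inequalities of Theorems \ref{thmA} and \ref{thmB}, we obtain the following result.

\begin{mainthm}\label{thmC}
Assume that $Q$ has a cut.
\begin{itemize}
\item[(i)] We have $\cH(kQ)\neq0$ for large $k$ if and only if there is an attractor solution. For non-resonant $\kappa$, this holds if and only if there is a scaling solution. In this case $\dim\cH^\zeta(kQ)$ grows at least exponentially in every chamber.
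\item[(ii)] If no full subquiver containing an arrow has a scaling solution, then $\dim\cH^\zeta(kQ)=O(k^{n-1})$ in every chamber.
\end{itemize}
\end{mainthm}

The hypothesis cannot be removed. Example \ref{ex_eight} is a quiver with eight vertices which has exponentially many pure Higgs states, although none of its full subquivers containing an arrow has a scaling solution.

\subsection{Related works}
Scaling solutions with three centers were analyzed in \cite{D2,BWW,DM}. Denef--Moore \cite{DM} observed that they come with exponential growth on the Higgs branch, and this was made precise for cyclic quivers in \cite{BBB,LWY,MPS2}. Some non-abelian cases are treated in \cite{MV}. Beaujard--Mondal--Pioline \cite{BMP} proposed inequalities for quivers with a cycle through all vertices, which correspond to our arcs of length $n$. The closest work is \cite{DP}, which proves necessary conditions on both branches. We take from it the interpretation of \eqref{eq_denef} as conservation of a positive current, and the decomposition of this current into cycles. To our knowledge, no matching sufficient conditions were known for general quivers.

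The orderings in \S\ref{sec_necessary} are weighted median orders \cite{HT}. Their invariance under rotation is familiar for Eulerian digraphs \cite{HMSSY}, and is close to the coherent cyclic orders of Bessy--Thomass\'e \cite{BT}. Decompositions of metrics into cuts are classical \cite{DL}. The function in \S\ref{sec_circle} is a circular analogue of the potential used for collinear solutions in \cite{MPS1}; a different variational principle for a single inscribed polygon is given in \cite{KSS}. The functor in the appendix is a form of Brylinski's Radon transform \cite{Br}.

\section{Cyclic classes and Denef's equations}

In this section we prove Theorem \ref{thmA}. We pass from solutions to cyclic classes in \S\ref{sec_cuts}--\ref{sec_necessary}, and back in \S\ref{sec_circle}.

\subsection{Decompositions of distances}\label{sec_cuts}
For a set $A$ of vertices, let $\delta_A(i,j)=1$ if exactly one of $i,j$ lies in $A$, and $\delta_A(i,j)=0$ otherwise. Given $x_1,\dots,x_n\in\RR^3$, a \emph{site} is a non-empty fiber of the map $i\mapsto x_i$.

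\begin{lemma}\label{lem_cuts}
There are non-negative numbers $c_A$ and $c'_A$ such that, for all $i,j$,
\[
r_{ij}=\sum_A c_A\,\delta_A(i,j),\qquad
\frac{r_{ij}}{1+r_{ij}}=\sum_A c'_A\,\delta_A(i,j),
\]
and such that $c'_A>0$ for every site $A$.
\end{lemma}

\begin{proof}
Let $\mu$ be the invariant measure on affine planes, normalized so that the planes meeting a segment have measure equal to its length. Almost every plane divides the centers into two sets. Integrating the corresponding $\delta_A$ against $\mu$ gives the first formula.

For the second, choose $s>0$ with density $e^{-s}$, and then a Poisson process of planes with intensity $s\mu$. Two centers at distance $r$ lie in the same cell of the complement with probability
\[
\int_0^\infty e^{-sr}e^{-s}\,ds=\frac1{1+r}.
\]
Color the cells black or white by independent fair coins. The two centers then have different colors with probability $r/(2(1+r))$. So we can take for $c'_A$ twice the probability that $A$ is the set of black centers. With positive probability distinct sites lie in distinct cells, and so $c'_A>0$ for every site.
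\end{proof}

\subsection{From solutions to cyclic classes}\label{sec_necessary}
A skew-symmetric matrix $\lambda$ is a \emph{conserved current} if $\sum_j\lambda_{ij}=0$ for all $i$. We define $\sigma_\lambda$ in the same way as $\sigma_\kappa$.

\begin{lemma}\label{lem_median}
Let $\lambda$ be a conserved current with the same non-zero entries as $\kappa$. There is a cyclic class such that every arc $T=(i_1,\dots,i_l)$ satisfies:
\begin{itemize}
\item[(i)] $\sum_{p<q}\lambda_{i_pi_q}\delta_A(i_p,i_q)\geq0$ for every set $A$ of vertices,
\item[(ii)] $\sigma_\lambda(T)>0$ if $T$ is non-trivial.
\end{itemize}
\end{lemma}

\begin{proof}
Take the class of an ordering of all vertices which maximizes $\sigma_\lambda$. Moving the first vertex $i$ to the end changes $\sigma_\lambda$ by $-2\sum_j\lambda_{ij}=0$. The second move of Definition \ref{def_class} does not change it either. So every member of the class is maximizing.

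Permuting a string of consecutive entries only affects the pairs inside that string. Hence every arc $T$ maximizes $\sigma_\lambda$ among the orderings of its own vertices.

Let $T'$ and $T''$ be the subsequences of $T$ formed by the vertices inside and outside $A$. We compare $T$ with the concatenations $T'T''$ and $T''T'$. Their mixed terms are opposite, so
\[
2\sigma_\lambda(T)\geq\sigma_\lambda(T'T'')+\sigma_\lambda(T''T')=2\sigma_\lambda(T')+2\sigma_\lambda(T'').
\]
The sum in (i) equals $\sigma_\lambda(T)-\sigma_\lambda(T')-\sigma_\lambda(T'')$, which proves (i).

If $T$ is non-trivial, then $\sigma_\lambda$ is not constant on the orderings of its vertices: place the two ends of an edge next to each other and exchange them. Since $\sigma_\lambda$ changes sign under reversal, its maximum is positive. This proves (ii).
\end{proof}

\begin{lemma}\label{lem_necessary}
If there is a scaling solution, then there is a non-negative cyclic class. If there is an attractor solution, then there is a positive cyclic class.
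\end{lemma}

\begin{proof}
Put $\rho_{ij}=r_{ij}$ in the first case, and $\rho_{ij}=r_{ij}/(1+r_{ij})$ in the second. Put $\lambda_{ij}=\kappa_{ij}/\rho_{ij}$ if $\kappa_{ij}\neq0$, and $\lambda_{ij}=0$ otherwise. In both cases \eqref{eq_denef} says that $\lambda$ is a conserved current. Let $T$ be an arc of the class given by Lemma \ref{lem_median}. In the first case, Lemma \ref{lem_cuts} gives
\[
\sigma_\kappa(T)=\sum_Ac_A\sum_{p<q}\lambda_{i_pi_q}\delta_A(i_p,i_q)\geq0.
\]
In the second case the same formula holds with $c'_A$. Let $\epsilon>0$ be the minimum of $c'_A$ over the sites, and discard all terms in which $A$ is not a site. The ends of an edge lie in different sites, so the sum of $\delta_A$ over the sites equals $2$ on every edge. Therefore $\sigma_\kappa(T)\geq2\epsilon\,\sigma_\lambda(T)$, which is positive if $T$ is non-trivial.
\end{proof}

\subsection{Solutions on a circle}\label{sec_circle}
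Fix a cyclic class and a member $(i_1,\dots,i_n)$ of it. Let $\Delta$ be the connected component of
\[
\{t\in\RR^n/\RR(1,\dots,1)\mid t_j-t_i\notin\ZZ\text{ for every edge } i\to j\}
\]
containing the points with $0<t_{i_1}<\dots<t_{i_n}<1$. It is an open convex polyhedron, and it is bounded because the graph is connected.

We view $t\in\Delta$ as a configuration of points on $\RR/\ZZ$, up to rotation. Along a path in $\Delta$, two points can meet only if they are not joined by an edge. Hence listing the points in circular order, with any starting point and any resolution of ties, gives a member of our class.

For an edge $e\colon i\to j$, let $\alpha_e(t)\in(0,1)$ be the fractional part of $t_j-t_i$. We define a smooth function on $\Delta$ by
\begin{equation}\label{eq_F}
F(t)=\sum_{e\in E}\kappa_e\log\tan\frac{\pi\alpha_e(t)}2.
\end{equation}

\begin{lemma}\label{lem_proper}
If the class is positive, then $F(t)\to-\infty$ as $t$ approaches the boundary of $\Delta$.
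\end{lemma}

\begin{proof}
Given $t\in\Delta$, one of the gaps between consecutive points has length at least $1/n$. List the vertices as $(j_1,\dots,j_n)$ starting after this gap, with positions
\[
0=s_1\leq\dots\leq s_n\leq1-1/n.
\]
All sums below are over the pairs $p<q$ with $\kappa_{j_pj_q}\neq0$. The corresponding edge has $\alpha_e=s_q-s_p$ if it points forward, and $\alpha_e=1-(s_q-s_p)$ otherwise. The function $\log\tan(\pi\alpha/2)$ changes sign under $\alpha\mapsto1-\alpha$, so
\[
F(t)=\sum\kappa_{j_pj_q}\log\tan\frac{\pi(s_q-s_p)}2.
\]
Let $m_{pq}$ be the largest of the gaps $s_{h+1}-s_h$ with $p\leq h<q$. Then $m_{pq}\leq s_q-s_p\leq n\,m_{pq}$. As $s_q-s_p\leq1-1/n$, we get
\[
F(t)=\sum\kappa_{j_pj_q}\log m_{pq}+O(1),
\]
with an error bounded independently of $t$.

For $0<u<1$, break the list at all gaps larger than $u$, and let $\mathcal T_u$ be the resulting set of arcs. The vertices $j_p$ and $j_q$ lie in the same arc exactly when $m_{pq}\leq u$. Using $\log m=-\int_m^1du/u$, we obtain
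\[
F(t)=-\int_0^1\sum_{T\in\mathcal T_u}\sigma_\kappa(T)\,\frac{du}u+O(1).
\]
Let $\eta>0$ be the minimum of $\sigma_\kappa$ over the non-trivial arcs of the class, and let $m(t)$ be the smallest $m_{pq}$ occurring above. The sum under the integral is always non-negative, and it is at least $\eta$ when $u\geq m(t)$. Thus $F(t)\leq\eta\log m(t)+O(1)$.

As $t$ approaches the boundary, the circular distance between the ends of some edge tends to zero. Since we cut the circle at a gap of length at least $1/n$, this forces $m(t)\to0$.
\end{proof}

\subsection{The proof of the existence criterion}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume (i), and fix $\zeta$ and $R>0$. The function $\sum_i\zeta_it_i$ is well defined and bounded on $\Delta$. By Lemma \ref{lem_proper}, the function
\[
F(t)+2\pi R\sum_i\zeta_it_i
\]
attains its maximum at some $t\in\Delta$. Put $x_i=Re^{2\pi\sqrt{-1}\,t_i}$ in a plane of $\RR^3$. The length of an edge $e$ is then $2R\sin\pi\alpha_e>0$. The derivative of $\log\tan(\pi\alpha/2)$ is $\pi/\sin\pi\alpha$, so
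\[
\frac{\partial F}{\partial t_i}=-2\pi R\sum_j\frac{\kappa_{ij}}{r_{ij}}.
\]
The critical point equations are therefore \eqref{eq_denef}, and (iii) holds.

Clearly (iii) implies (ii), and it also gives a scaling solution. Lemma \ref{lem_necessary} shows that (ii) implies (i), and that a scaling solution gives a non-negative class. For non-resonant $\kappa$, such a class is positive.
\end{proof}

\section{Counts of pure Higgs states}

In this section we prove Theorem \ref{thmB}. We use the facts on perverse sheaves collected in Appendix \ref{appendix}.

\subsection{The affine quotient}\label{sec_Z}
Let $Q$ be strongly connected. The $G$-invariant monomials in the coordinates $y_a$, $a\in Q_1$, are the products of cycles of arrows. So the cycles embed $Z=Z_Q$ in a vector space $V_Q$, and $W$ is a general linear form on $V_Q$.

The variety $Z_Q$ is toric. Its dense torus $T_Q=(\CC^*)^{Q_1}/G$ has character lattice $H_1(Q,\ZZ)\subset\ZZ^{Q_1}$. In the notation of the appendix,
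\[
h(Q):=\dim\cH(Q)=\nu(\IC_{Z_Q}).
\]

\subsection{Vanishing}

\begin{lemma}\label{lem_vanish}
If $\kappa(I)\geq\kappa(N(I))$ for a non-empty weak cut $I$, then $\cH(Q)=0$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is strongly connected. Let $I_1\subset Q_1$ be the set of arrows lying over $I$. Since $I$ is a weak cut,
\[
W=W_0+\sum_{a\in I_1}y_aW_a,
\]
where $W_0$ does not involve $I_1$, and each $W_a$ is a non-zero polynomial in the $\kappa(N(I))$ arrows over $N(I)$.

The coefficients of the different $W_a$ are independent and general. Hence their common zero locus in the torus $(\CC^*)^{\kappa(N(I))}$ is empty or has dimension $\kappa(N(I))-\kappa(I)\leq0$. This locus is $G$-invariant, and all $G$-orbits in this torus have positive dimension. So it is empty.

Every edge of $I$ is bypassed by the rest of a cycle, so the graph stays connected when $I$ is removed. It follows that
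\[
Z'=\big(\CC^{I_1}\times(\CC^*)^{Q_1\setminus I_1}\big)/G
\]
is a vector bundle over a torus. By the previous paragraph, $W$ is affine and non-constant on every fiber. The complement of $\{W=1\}$ in a fiber is thus the product of an affine space with $\CC^*$, and the local system $L_W$ is non-trivial on the factor $\CC^*$. Therefore
\[
H_c^*\big(Z'\setminus\{W=1\},L_W\big)=0.
\]
Let $f\colon Z'\to Z$ be the natural map, and put $K=\pH^0(f_!\QQ[\dim Z'])$. By \eqref{eq_push}, $\nu(K)=0$. As $f$ is an isomorphism over $T_Q$, the sheaf $\IC_Z$ is a composition factor of $K$. Hence $\nu(\IC_Z)=0$.
\end{proof}

\subsection{A product inequality}

\begin{lemma}\label{lem_product}
Let $Q$ be strongly connected. Suppose that its arrows are partitioned into strongly connected subquivers $Q^1,\dots,Q^s$, which may share vertices. Then $h(Q)\geq\prod_ih(Q^i)$.
\end{lemma}

\begin{proof}
Let $p\colon V_Q\to\prod_iV_{Q^i}$ be the coordinate projection. It maps $Z_Q$ into $\prod_iZ_{Q^i}$. Every arrow lies on a cycle of some $Q^i$, so the preimage of $\prod_iT_{Q^i}$ in $Z_Q$ is exactly $T_Q$.

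The lattice $\bigoplus_iH_1(Q^i,\ZZ)$ is saturated in $\ZZ^{Q_1}$, hence in $H_1(Q,\ZZ)$. So $T_Q\to\prod_iT_{Q^i}$ is a trivial bundle with fiber a torus $(\CC^*)^b$. As $H^b_c((\CC^*)^b)=\QQ$, the perverse sheaf
\[
K=\pH^0(p_!\IC_{Z_Q})
\]
restricts on $\prod_iT_{Q^i}$ to the shifted constant sheaf of rank one. Thus the external product of the $\IC_{Z_{Q^i}}$ is a composition factor of $K$, and Theorem \ref{thm_app}(ii) gives $\nu(K)\geq\prod_ih(Q^i)$.

Let $W'$ be the pullback by $p$ of a general linear form. By Theorem \ref{thm_app}(iii) and \eqref{eq_push},
\[
h(Q)\geq\dim H^0_c\big(U_{W'},\IC_{Z_Q}\otimes L_{W'}\big)=\nu(K).\qedhere
\]
\end{proof}

\subsection{Exponential growth}
We need two special cases of the known formulas for cyclic quivers \cite{BBB,MPS2}. We include their short computation.

\begin{lemma}\label{lem_cyclic}
Let $Q$ consist of a single cycle of edges. If the multiplicities are $(m,m,2,1,\dots,1)$ in some order, with $m\geq2$, then $h(Q)=m-1$. If they are $(3,3,3,1,\dots,1)$, then $h(Q)=2$.
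\end{lemma}

\begin{proof}
Here $Z$ is the cone over the Segre variety $Y=\prod_e\PP^{\kappa_e-1}$. Let $d=\dim Y$, and let $Y_W$ be the hyperplane section defined by $W$. We compute $h(Q)$ as the Euler characteristic of the cohomology in Theorem \ref{thm_app}(i).

The punctured cone has Euler characteristic zero. The stalk of $\IC_Z$ at the vertex is the primitive cohomology of $Y$, shifted by $d+1$. Its total dimension is the Betti number $b=b_{2\lfloor d/2\rfloor}(Y)$. Finally, $Z\cap\{W=1\}\simeq Y\setminus Y_W$. Hence
\[
h(Q)=(-1)^{d+1}\big(b-\chi(Y)+\chi(Y_W)\big).
\]
To find $\chi(Y_W)$, we project to the third factor. A bilinear form of rank $l$ cuts out a subvariety of $\PP^{m-1}\times\PP^{m-1}$ of Euler characteristic $m^2-l$.

In the first case we have a general pencil of forms, with $m$ members of corank one. So $\chi(Y_W)=2m^2-m$, while $\chi(Y)=2m^2$ and $b=d=2m-1$. In the second case the rank drops to two along a smooth plane cubic. So $\chi(Y_W)=18$, while $\chi(Y)=27$, $b=7$ and $d=6$.
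\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The first statement is Lemma \ref{lem_vanish} applied to $kQ$. Assume now \eqref{eq_hall}. Applied to single edges, it shows that every edge lies on a cycle, so $Q$ is strongly connected.

Write $e\sim f$ if $e$ and $f$ are distinct edges of a common cycle. Let $(u_e)$ be the standard basis of $\RR^E$. We claim that $\kappa$ is in the interior of the cone generated by the vectors $u_e+u_f$ with $e\sim f$. It suffices to show that $\sum_e\kappa_e\xi_e>0$ for every non-zero $\xi\in\RR^E$ such that $\xi_e+\xi_f\geq0$ whenever $e\sim f$. We have
\[
\sum_e\kappa_e\xi_e=\int_0^\infty\Big(\kappa(\{\xi>t\})-\kappa(\{\xi<-t\})\Big)\,dt.
\]
For $t>0$, the set $I_t=\{\xi<-t\}$ is a weak cut and $N(I_t)\subset\{\xi>t\}$. By \eqref{eq_hall}, the integrand is positive unless both sets are empty. This proves the claim.

Every cycle $C$ has at least three edges. For distinct $e,f,g\in C$ and $m\geq3$, consider the vectors
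\[
v_m=\sum_{a\in C}u_a+(m-1)(u_e+u_f)+u_g,\qquad
w=\sum_{a\in C}u_a+2(u_e+u_f+u_g).
\]
By Lemma \ref{lem_cyclic}, each is the multiplicity vector of a cyclic quiver with $h\geq2$.

Since $v_m/m\to u_e+u_f$, we can fix $M\geq 3$ such that $\kappa$ is in the interior of the cone generated by the vectors $v_M$. Let $\mathcal B$ be the finite set of all vectors $v_3$, $v_M$ and $w$, for all choices of $C,e,f,g$. It generates $\ZZ^E$ as a group, because $w-v_3=u_g$.

Every lattice point of the cone generated by $\mathcal B$ is a sum of elements of $\mathcal B$ and one of finitely many remainders. Each remainder is an integral combination of $\mathcal B$. So there is $z\in\ZZ^E$ such that $z+z'$ is a sum of elements of $\mathcal B$ for every lattice point $z'$ of this cone. For large $k$ we may take $z'=k\kappa-z$.

Thus $k\kappa$ is a sum of elements of $\mathcal B$. As $\mathcal B$ is finite, there are at least $ck$ summands, for a constant $c>0$. We partition the arrows of $kQ$ accordingly, and Lemma \ref{lem_product} gives $h(kQ)\geq2^{ck}$.
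\end{proof}

\section{The scaling-Higgs correspondence}

In this section we compare \eqref{eq_hall} with the positivity of cyclic classes in \S\ref{sec_compare}, and prove Theorem \ref{thmC} in \S\ref{sec_proofC}. Two examples are given in \S\ref{sec_examples}.

\subsection{Comparison of the inequalities}\label{sec_compare}
A \emph{polygon} is a vector of $\RR^E$ which is positive on the edges of a cycle and zero elsewhere, and in which each entry is smaller than the sum of the others.

\begin{lemma}\label{lem_polygons}
If $\kappa$ is a sum of polygons, then \eqref{eq_hall} holds.
\end{lemma}

\begin{proof}
A cycle meeting a weak cut $I$ has one edge in $I$, and all its other edges in $N(I)$. So a polygon on such a cycle contributes less to $\kappa(I)$ than to $\kappa(N(I))$. If $I$ is non-empty, the sum contains at least one such polygon. The remaining polygons contribute nothing to $\kappa(I)$.
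\end{proof}

\begin{theorem}\label{thm_compare}
If there is a positive cyclic class, then \eqref{eq_hall} holds. The converse is true if there is a cut.
\end{theorem}

\begin{proof}
Given a positive class, take an attractor solution by Theorem \ref{thmA}. Define $\rho$ and $\lambda$ as in Lemma \ref{lem_necessary}. The current $\lambda$ is conserved and positive on the edges, so it is a positive combination of cycles. The function $r/(1+r)$ is increasing and strictly subadditive on positive numbers, so the restriction of $\rho$ to any cycle is a polygon. Since $\kappa_e=\lambda_e\rho_e$, the vector $\kappa$ is a sum of polygons, and Lemma \ref{lem_polygons} applies.

Conversely, assume \eqref{eq_hall} and let $I_0$ be a cut. The graph with edges $E\setminus I_0$ is acyclic, so there is an ordering in which all its edges point forward. Every cycle has exactly one backward edge in this ordering. The two moves of Definition \ref{def_class} preserve the number of backward edges of a cycle. So the same holds for every member of the cyclic class.

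Let $T$ be a non-trivial arc in such a member, and let $I$ be the set of backward edges inside $T$. Then $I$ is a weak cut. A cycle through $e\in I$ returns from the target of $e$ to its source by forward edges, and so stays inside $T$. Hence $N(I)$ consists of forward edges inside $T$. If $I$ is non-empty, we obtain
\[
\sigma_\kappa(T)\geq\kappa(N(I))-\kappa(I)>0.
\]
If $I$ is empty, then $\sigma_\kappa(T)>0$ as well. So the class is positive.
\end{proof}

\subsection{The proof of the correspondence}\label{sec_proofC}

\begin{proof}[Proof of Theorem \ref{thmC}]
Part (i) follows from Theorems \ref{thmA}, \ref{thmB} and \ref{thm_compare}, since $\cH(kQ)$ is a direct summand of $\cH^\zeta(kQ)$.

For (ii), consider $\pi\colon X_\zeta\to Z$ for the quiver $kQ$. The orbit closures of the torus rescaling the arrows are the subvarieties $Z_{Q'}\subset Z$, where the subquiver $Q'$ is a union of cycles. The stabilizers are connected, because $H_1(Q',\ZZ)$ is saturated in the lattice of arrows. By the decomposition theorem, $\pi_*\QQ$ is therefore a sum of shifts of the complexes $\IC_{Z_{Q'}}$.

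We claim that if $Z_{Q'}$ occurs, then the connected components of $Q'$ are full subquivers. Suppose that an arrow $a\notin Q'$ joins two vertices of one component. Choose a path $\gamma$ in $Q'$ from the source of $a$ to its target, with monomial $y_\gamma$. The substitutions $y_a\mapsto y_a+uy_\gamma$, for $u\in\CC$, commute with $G$ and preserve stability. They define compatible actions of the connected group $\CC$ on $X_\zeta$ and $Z$. This group must preserve each of the finitely many supports of $\pi_*\QQ$. But it moves a general point of $Z_{Q'}$ to a point where a cycle through $a$ is non-zero. This proves the claim.

A full subquiver of $Q$ inherits a cut. By our hypothesis and Theorems \ref{thmA} and \ref{thm_compare}, no connected full subquiver containing an arrow satisfies \eqref{eq_hall}. So $h$ vanishes on every component of $Q'$, by Lemma \ref{lem_vanish}. Theorem \ref{thm_app}(ii) then shows that only the summands supported at $0\in Z$ contribute to $\cH^\zeta(kQ)$.

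The number of these summands is at most $\dim H^*(X_\zeta)$. The variety $X_\zeta$ is smooth, toric and semiprojective, so this dimension is its number of torus fixed points \cite{HS}. Each fixed point is determined by its set of non-zero arrows, which is a spanning tree of $kQ$. There are $O(k^{n-1})$ such trees.
\end{proof}

\subsection{Examples}\label{sec_examples}

\begin{example}\label{ex_five}
Take the cycle $1\to2\to3\to4\to5\to1$ with multiplicities $1,1,2,2,2$, and add an edge $3\to1$ of multiplicity $3$. The edge $1\to2$ forms a cut. The total weight is $11$ and every weak cut has weight at most $5$, so \eqref{eq_DP} holds strictly. Yet there is no scaling solution. Indeed, the equation at the vertex $2$ gives $r_{12}=r_{23}\geq r_{13}/2$, while the equation at the vertex $1$ gives $1/r_{12}>3/r_{13}$. Here \eqref{eq_hall} fails for $I=\{3\to1\}$.
\end{example}

\begin{example}\label{ex_eight}
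Let $Q$ have vertices $s_i$, $t_j$ and $p_{ij}$, for $i,j\in\{1,2\}$. For each $i,j$, take three arrows $s_i\to t_j$, one arrow $t_j\to p_{ij}$, and one arrow $p_{ij}\to s_i$. The twelve edges are partitioned by the four triangles. They are also partitioned by the two hexagons
\[
s_1\to t_1\to p_{21}\to s_2\to t_2\to p_{12}\to s_1,\qquad
s_1\to t_2\to p_{22}\to s_2\to t_1\to p_{11}\to s_1.
\]
So $Q$ has no cut.

Give each triangle the weights $(\tfrac12,\tfrac12,\tfrac12)$, and each hexagon the weights $(\tfrac52,\tfrac12,\tfrac12,\tfrac52,\tfrac12,\tfrac12)$. This writes $\kappa$ as a sum of polygons. By Lemma \ref{lem_polygons} and Theorem \ref{thmB}, $\dim\cH(kQ)$ grows at least exponentially. Recall that this count includes the critical points of $W$ with non-zero critical value.

Suppose that a full subquiver containing an arrow has a scaling solution. Each of its edges then lies on one of its cycles, so it contains a vertex $s_i$ with an outgoing edge. If it contains $p_{ij}$, the equation at $p_{ij}$ shows that it also contains $t_j$, and that $p_{ij}$ is equidistant from $s_i$ and $t_j$. The current entering $s_i$ from $p_{ij}$ is then at most $2/r_{s_it_j}$, whereas the current leaving towards $t_j$ is $3/r_{s_it_j}$. Summing over $j$ contradicts the equation at $s_i$.
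\end{example}

\appendix
\section{Vanishing cycles of general linear forms}\label{appendix}

Let $V$ be a complex vector space of dimension $m$, and let $L$ be the rank one local system on $\CC\setminus\{1\}$ with monodromy $-1$. For a linear form $W$ on $V$, put $U_W=\{W\neq1\}$ and $L_W=W^*L$. For an algebraically constructible perverse sheaf $K$ on $V$, put
\[
\nu(K)=\sum_{c\in\CC}\dim H^*(V,\phi_{W-c}K)\qquad\text{for general } W.
\]
We use Artin's theorem that $f_!$ is left exact for the perverse $t$-structure when $f$ is affine \cite[\S4.1]{BBD}. We also use that $\phi$ is $t$-exact and commutes with proper direct images.

\begin{theorem}\label{thm_app}
The number $\nu(K)$ is well defined and has the following properties.
\begin{itemize}
\item[(i)] For general $W$, the cohomology $H_c^*(U_W,K\otimes L_W)$ is concentrated in degree $0$ and has dimension $\nu(K)$.
\item[(ii)] It is additive in short exact sequences, and $\nu(K\boxtimes K')=\nu(K)\nu(K')$.
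\item[(iii)] For every $W$, we have $\dim H^0_c(U_W,K\otimes L_W)\leq\nu(K)$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose a Whitney stratification of the projective completion of $V$, adapted to $K$ and to the hyperplane at infinity. The conormal bundles of the strata in $V$ have dimension $m$. So a general $W$ has finitely many stratified critical points, and none of them has value $1$. The perverse sheaves $\phi_{W-c}K$ therefore have finite support and lie in degree $0$.

For general $W$, the axis of the pencil $\{W=c\}$ is transverse to the strata inside the hyperplane at infinity. Compactifying $W$ by this pencil thus creates no further vanishing cycles, and the vanishing cycles of $W_!K$ at $c$ are $H^0(V,\phi_{W-c}K)$. For $i\neq0$, the sheaf $\pH^i(W_!K)$ has no vanishing cycles, so it is a shifted constant sheaf. It contributes nothing in (i), because $H_c^*(\CC\setminus\{1\},L)=0$.

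Let $P=\pH^0(W_!K)$. The groups $H^i_c(\CC\setminus\{1\},P\otimes L)$ vanish for $i<0$ by Artin's theorem. For $i>0$ only $i=1$ can occur. That group is dual to the global sections of a sheaf without punctual sections whose monodromy around $1$ is $-1$, so it also vanishes. Since $\chi(\CC\setminus\{1\})=0$, the Euler characteristic is the total dimension of the vanishing cycles of $P$. This proves (i). By constructibility in $W$, it also shows that $\nu(K)$ is well defined.

Part (ii) follows from the exactness of $\phi$ and the Thom--Sebastiani theorem \cite{Ma}. The latter identifies the vanishing cycles of $K\boxtimes K'$ along $W+W'$, at a pair of critical points, with the tensor product of those of $K$ and $K'$.

For (iii), consider the affine morphism
\[
q\colon\{(v,W)\in V\times V^*\mid W(v)\neq1\}\longrightarrow V^*.
\]
The pullbacks of $K$ and $L$ define a perverse sheaf $K\otimes L[m]$ on its source. By Artin's theorem, $M=q_!(K\otimes L[m])$ lies in perverse degrees $\geq0$. By base change, the stalk at $W$ of the cohomology sheaf $H^{-m}(M)$ is $H^0_c(U_W,K\otimes L_W)$.

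For a proper closed subvariety $\iota\colon Y\to V^*$, the complex $\iota^!M$ lies in ordinary degrees $>-m$. So $H^{-m}(M)$ has no non-zero local section supported on $Y$. Choose $Y$ so that this sheaf is locally constant off $Y$; its rank there is $\nu(K)$. The complement of $Y$ in a small ball is connected, so every stalk injects into a general stalk.
\end{proof}

Finally, let $f\colon X\to V$ be a morphism of varieties and let $K$ be a constructible complex on $X$. By Theorem \ref{thm_app}(i), the perverse Leray spectral sequence degenerates for general $W$. Together with the projection formula, this gives
\begin{equation}\label{eq_push}
\dim H^0_c\big(f^{-1}(U_W),K\otimes f^*L_W\big)=\nu\big(\pH^0(f_!K)\big).
\end{equation}

\end{document}
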